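# Definable filtration and transitive closure: a proof by comparing two maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikot, Shapirovsky and Zolin proved that if a modal logic admits definable filtration, then so does its expansion by the transitive closure modality. The expansion therefore has the finite model property and is Kripke complete. We give one short proof of both versions of their theorem. The new box is the greatest solution of an inequality. Filtration can only remove solutions, and it can be made to keep the greatest one. The same argument handles union, composition and converse.

## 1. The theorem

Logics are normal, with finitely many boxes $\Box_e$ and a countably infinite set of variables. For a model $M=(W,(R_e),V)$, let $\|\varphi\|$ be the set of points where $\varphi$ is true. Let $\mathrm{Th}(M)$ be the set of formulas true at all points. We call $M$ a *model of $L$* if $L\subseteq\mathrm{Th}(M)$. An *$L$-frame* is a frame that validates $L$.

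Fix one box $\Box$ of $L$. Let $L^\boxplus$ be the least logic with an additional box $\boxplus$ that contains $L$ and Segerberg's axioms

$$
\text{(A1) }\boxplus p\to\Box p,\qquad
\text{(A2) }\boxplus p\to\Box{\boxplus}p,\qquad
\text{(A3) }\boxplus(p\to\Box p)\to(\Box p\to\boxplus p).
$$

These axioms are valid whenever the relation of $\boxplus$ is the transitive closure of the relation of $\Box$.

Throughout, $\Gamma$ is a finite subformula-closed set of formulas. As in [1], a *definable $\Gamma$-filtration* of $M$ is a model $(W/{\sim},(\widehat R_e),\widehat V)$ such that:

- **(F1)** $\sim$ is the relation of agreeing on all formulas of some finite set $\Phi\supseteq\Gamma$;
- **(F2)** $[x]\in\widehat V(p)$ iff $x\in V(p)$, for each variable $p\in\Gamma$;
- **(F3)** if $xR_ey$, then $[x]\widehat R_e[y]$;
- **(F4)** if $[x]\widehat R_e[y]$, $\Box_e\varphi\in\Gamma$ and $M,x\models\Box_e\varphi$, then $M,y\models\varphi$.

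The two versions of the main result of [1] have the following hypotheses.

- **(H1)** For every $\Gamma$, every model of $L$ has a definable $\Gamma$-filtration that is a model of $L$.
- **(H2)** $L$ is canonical and, for every $\Gamma$, every model on an $L$-frame has a definable $\Gamma$-filtration on an $L$-frame.

**Theorem 1.** *Suppose that $L$ satisfies* (H1) *or* (H2). *Then, for every $\Gamma$, every model of $L^\boxplus$ has a definable $\Gamma$-filtration on an $L^\boxplus$-frame. Consequently $L^\boxplus$ satisfies* (H1), *has the finite model property, and is Kripke complete.*

This contains Theorems 3.8–3.10 of [1], including their multimodal forms.

### Previous work

Completeness and the finite model property for $L=\mathbf K$ go back to the work on PDL by Segerberg [2] and by Kozen and Parikh [3]. The general theorem is due to Kikot, Shapirovsky and Zolin [1], who built on their transfer results for frames [4]. Theirs is the only earlier proof of the full statement that I know.

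Rogozin and Shapirovsky [5] quote the theorem and apply it to fusions and to PDL with converse. Rooduijn and Venema prove completeness over canonical logics that admit filtration, for the master modality [6] and, by game arguments, for the continuous $\mu$-calculus [7].

### What is new

The contribution is the proof. As in [1], we name sets by variables, filtrate the $\boxplus$-free reduct, and take a transitive closure. The argument that this works is simpler in three ways.

1. **One comparison gives both filtration conditions for $\boxplus$.** In [1], condition (F3) needs a lemma about reachability in minimal filtrations (Lemma 3.7). Condition (F4) needs a different argument, about compositions of maximal filtered relations. Here both follow from the single inclusion $(*)$ in Section 3.
2. **One proof gives both versions.** In [1], the second version needs a further theorem, which builds a bijection between two quotients and rechecks the filtration conditions across it (Lemma 2.9 and Theorem 2.10). Here it suffices that models with the same theory have isomorphic algebras.
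3. **Nothing is translated back.** The proof in [1] follows a substitution through five models and repairs the final valuation. Here an auxiliary valuation is used once and then forgotten. The output is already a frame for the logic, rather than just a model of it.

Theorem 2 shows that the same comparison also covers the operations treated separately in [4].

Two ingredients are known, and we prove both. The algebraic description of filtration in Lemma 1 comes from [8, 9]; see [10] for definable filtration. The extremal reading of the induction axiom in Lemma 3, and its use in an algebraic completeness proof for PDL, go back to Pratt [11].

## 2. Filtrations as finite algebras

A *modal algebra* is a Boolean algebra with operations $\Box_e$ that preserve $1$ and $\wedge$. It is an *$L$-algebra* if every theorem of $L$ has value $1$ under every assignment. Apart from canonical models and generated submodels, we use two textbook facts [12].

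- The truth sets of a model $M$ form a countable modal algebra $A(M)$, where $\Box_ea=\{x:R_e(x)\subseteq a\}$. Since $L$ is closed under substitution, $A(M)$ is an $L$-algebra iff $M$ is a model of $L$. Up to isomorphism, $A(M)$ depends only on $\mathrm{Th}(M)$, because $\|\varphi\|=\|\psi\|$ iff $\varphi\leftrightarrow\psi\in\mathrm{Th}(M)$.
- A nontrivial finite modal algebra is the algebra of all subsets of a frame on its atoms: put $uR_ev$ iff $u\le\neg\Box_e\neg v$. If the algebra is an $L$-algebra, this frame is therefore an $L$-frame.

An **approximation** of a modal algebra $A$ is a finite Boolean subalgebra $B\subseteq A$, made into a modal algebra by its own boxes $\Box'_e$, such that

$$\Box'_eb\le\Box_eb\qquad\text{for all }b\in B\text{ and all }e.$$

It is **exact on** $D$ if $D\subseteq B$ and $\Box'_ed=\Box_ed$ for all $d\in D$ and all $e$.

Given a model $M$, consider any frame $(W/{\sim},(\widehat R_e))$ with finitely many classes. Identify each set of classes with its union. The subsets of this frame then form a finite Boolean algebra $C$ of subsets of $W$, with boxes $\Box'_e$ given by the relations $\widehat R_e$.

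**Lemma 1.** *Conditions* (F1), (F3) *and* (F4) *hold iff $C$ is an approximation of $A(M)$ that contains the truth sets of the formulas in $\Gamma$ and satisfies*

$$\Box'_e\|\varphi\|=\Box_e\|\varphi\|\qquad\text{whenever }\Box_e\varphi\in\Gamma. \tag{1}$$

*Proof.* Condition (F1) says that $C\subseteq A(M)$ and that $C$ contains the truth sets of $\Gamma$. Indeed, under (F1) each class is a Boolean combination of truth sets of $\Phi$, and each of these truth sets is a union of classes. Conversely, form $\Phi$ by adding to $\Gamma$ one defining formula for each class.

Condition (F3) clearly gives $\Box'_ec\subseteq\Box_ec$ for all $c\in C$. Conversely, let $c$ be the set of $\widehat R_e$-successors of $[x]$. Then $x\in\Box'_ec\subseteq\Box_ec$, which is (F3).

Condition (F4) says literally that $\Box_e\|\varphi\|\subseteq\Box'_e\|\varphi\|$ whenever $\Box_e\varphi\in\Gamma$. ∎

By induction on formulas, (F2) and (1) give the usual filtration lemma: each formula of $\Gamma$ has the same truth set in $M$ and in the filtration.

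The hypothesis on $L$ enters only through the next lemma.

**Lemma 2.** *Suppose that $L$ satisfies* (H1) *or* (H2). *Let $A$ be a countable $L$-algebra of subsets of a frame, with the boxes of that frame. For every finite $D\subseteq A$, some $L$-algebra is an approximation of $A$ that is exact on $D$.*

*Proof.* Choose a valuation that maps the variables onto $A$. The resulting model $N$ has $A(N)=A$, so it is a model of $L$.

Under (H2), we may assume that $N$ is based on an $L$-frame. To see this, restrict the canonical model of $L$ to the points that contain $\mathrm{Th}(N)$. This is a generated submodel, since $\mathrm{Th}(N)$ is closed under necessitation. Its frame therefore validates $L$. Its points include the theory of each point of $N$, so its theory is exactly $\mathrm{Th}(N)$. Hence it has the same algebra and the same values of variables, up to isomorphism, and we use it in place of $N$.

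Choose a finite set $P$ of variables whose values are the elements of $D$. Let $\Delta$ consist of all $p$ and $\Box_ep$ with $p\in P$. Under either hypothesis, $N$ has a definable $\Delta$-filtration $\widehat N$ that is a model of $L$.

By Lemma 1, the algebra of all subsets of $\widehat N$ is an approximation of $A$ that is exact on $D$. So is its modal subalgebra $A(\widehat N)$, which contains $D$ by (F2). This subalgebra is an $L$-algebra. ∎

## 3. The proof

**Lemma 3.** *In any modal algebra that validates* (A1)–(A3), *the element $\boxplus a$ is the greatest $z$ such that $z\le\Box(a\wedge z)$.*

*Proof.* By (A1) and (A2), $\boxplus a$ is a solution. Let $z$ be any solution and put $c=a\wedge z$. Then $c\le\Box c$, so $\boxplus(c\to\Box c)=\boxplus1=1$. Now (A3) gives $\Box c\le\boxplus c$. Hence $z\le\Box c\le\boxplus c\le\boxplus a$. ∎

**Proof of Theorem 1.** Let $M$ be a model of $L^\boxplus$. Put $A=A(M)$ and

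$$D=\{\|\varphi\|:\varphi\in\Gamma\}\ \cup\ \{\|\varphi\wedge\boxplus\varphi\|:\boxplus\varphi\in\Gamma\}.$$

The $\boxplus$-free reduct of $A$ is an $L$-algebra. By Lemma 2, it has an approximation $B$ that is exact on $D$ and is an $L$-algebra. The atoms of $B$ partition $W$ and carry an $L$-frame. Add to this frame the transitive closure of the relation of $\Box'$. The result is an $L^\boxplus$-frame. Write $\boxplus'$ for its new box on $B$.

Since $\Box'\le\Box$ on $B$, every $b\in B$ satisfies

$$\{z\in B: z\le\Box'(b\wedge z)\}\ \subseteq\ \{z\in A: z\le\Box(b\wedge z)\}. \tag{$*$}$$

By Lemma 3, the greatest elements of these sets are $\boxplus'b$ and $\boxplus b$. Hence $\boxplus'b\le\boxplus b$, with equality whenever $\boxplus b$ belongs to the smaller set. It does belong when $b=\|\varphi\|$ and $\boxplus\varphi\in\Gamma$, because then $\boxplus b$ and $b\wedge\boxplus b$ lie in $D$, and so

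$$\boxplus b\le\Box(b\wedge\boxplus b)=\Box'(b\wedge\boxplus b).$$

Thus $(B,\boxplus')$ is an approximation of $A$ that contains the truth sets of $\Gamma$ and satisfies (1) for every box, including $\boxplus$. By Lemma 1, our $L^\boxplus$-frame, with a valuation as in (F2), is a definable $\Gamma$-filtration of $M$.

Finally, suppose $\varphi\notin L^\boxplus$. Take $M$ to be the canonical model of $L^\boxplus$ and $\Gamma$ the set of subformulas of $\varphi$. The filtration refutes $\varphi$ on a finite $L^\boxplus$-frame. So $L^\boxplus$ has the finite model property and is Kripke complete. ∎

## 4. The same proof for other operations

The comparison $(*)$ works because making boxes smaller makes the inequality harder to satisfy. Call a formula $\theta(p,q)$ *universal* if it is built from $p,q,\neg p,\neg q$ using $\wedge$, $\vee$ and the boxes of $L$. A similar restriction governs greatest fixed points in the continuous $\mu$-calculus [7].

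**Theorem 2.** *Let $L$ satisfy* (H1) *or* (H2). *Let $L_1\supseteq L$ be a logic with one more box $\blacksquare$, and let $\theta$ be universal. Suppose that:*

1. *in every $L_1$-algebra, $\blacksquare a$ is the greatest $z$ with $\theta(a,z)=1$;*
2. *every finite $L$-frame can be expanded to an $L_1$-frame.*

*Then the conclusions of Theorem 1 hold for $L_1$.*

*Proof.* Let $M$ be a model of $L_1$ and put $A=A(M)$. Let $D$ consist of the truth sets of $\Gamma$ together with all values $\psi(\|\varphi\|,\|\blacksquare\varphi\|)$, where $\psi$ is a subformula of $\theta$ and $\blacksquare\varphi\in\Gamma$. Apply Lemma 2 to the $\blacksquare$-free reduct of $A$ to obtain $B$. Expand the frame of $B$ to an $L_1$-frame, with new box $\blacksquare'$.

Write $\psi'$ for the evaluation of $\psi$ in $B$. Induction on the subformulas of $\theta$ gives $\psi'(b,z)\le\psi(b,z)$ for all $b,z\in B$. The box step is $\Box'_e\psi'\le\Box_e\psi'\le\Box_e\psi$. Therefore

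$$\{z\in B:\theta'(b,z)=1\}\subseteq\{z\in A:\theta(b,z)=1\},$$

and so $\blacksquare'b\le\blacksquare b$.

Now let $b=\|\varphi\|$ with $\blacksquare\varphi\in\Gamma$. By exactness on $D$, the same induction gives $\theta'(b,\blacksquare b)=\theta(b,\blacksquare b)=1$. Thus $\blacksquare b$ lies in the smaller set, and $\blacksquare'b=\blacksquare b$. Conclude by Lemma 1, as before. ∎

Here are four instances, where $\Diamond_e=\neg\Box_e\neg$.

| Relation for $\blacksquare$ | Axioms added to $L$ | $\theta(p,q)$ |
|---|---|---|
| $R_e\cup R_f$ | $\blacksquare p\leftrightarrow\Box_ep\wedge\Box_fp$ | $\neg q\vee(\Box_ep\wedge\Box_fp)$ |
| $R_e\circ R_f$ | $\blacksquare p\leftrightarrow\Box_e\Box_fp$ | $\neg q\vee\Box_e\Box_fp$ |
| $R_e^+$ | (A1)–(A3) | $\neg q\vee\Box_e(p\wedge q)$ |
| $R_e^{-1}$ | $\Diamond_e\blacksquare p\to p$ and $p\to\blacksquare\Diamond_ep$ | $p\vee\Box_e\neg q$ |

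In each row, the relation shown witnesses condition 2. Condition 1 is immediate in the first two rows and is Lemma 3 in the third. In the last row, $\theta(a,z)=1$ means $\Diamond_ez\le a$. The first axiom makes $\blacksquare a$ a solution. By the second, every solution satisfies $z\le\blacksquare\Diamond_ez\le\blacksquare a$.

Since the conclusion of Theorem 2 includes (H1), the theorem can be iterated.

**Corollary.** *Let $L$ satisfy* (H1) *or* (H2). *Every logic obtained from $L$ by finitely many of these four expansions satisfies* (H1), *has the finite model property, and is Kripke complete.*

This covers the PDL-like logics $L^{(n)}$ of [1, Theorem 4.6] and their analogues with converse used in [5]. If $L$ is finitely axiomatizable, so are these expansions. They are then decidable by Harrop's theorem, which says that a finitely axiomatizable logic with the finite model property is decidable.
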